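\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\GRS}{\mathbf{GRS}}
\newcommand{\va}{\overrightarrow{a}}
\newcommand{\vv}{\overrightarrow{v}}

\begin{document}

\title{\Large\bf MDS Euclidean Self-dual Codes of Almost All Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: Let $q=r^2$ be an odd prime power with $r\geq1875$. We prove that an MDS Euclidean self-dual code over $\F_q$ exists for every even length $n\leq q+1-\sqrt3\,q^{3/4}$. The proportion of the even lengths up to $q+1$ that occur therefore tends to $100\%$; the best proportion reported before is about $85\%$. For every prime power $q\equiv1\pmod 4$, square or not, we obtain all even lengths up to $q/25$, where the known range had order $\sqrt q$. We also show that generalized Reed--Solomon codes cannot give all lengths: for $q=r^2$ of odd characteristic $p$, the only lengths above $q+1-\frac{3p-1}{2p}r$ that they give are $q-r$ and $q+1$.

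\section{Introduction}

An $[n,k,d]$ linear code $C$ over the finite field $\F_q$ satisfies $d\leq n-k+1$, and it is maximum distance separable (MDS) when equality holds. Write $C^\perp$ for its dual with respect to the form $\sum x_iy_i$. The code is Euclidean self-orthogonal when $C\subseteq C^\perp$ and Euclidean self-dual when $C=C^\perp$. An MDS self-dual code has parameters $[n,\frac n2,\frac n2+1]$, so the existence problem asks which even $n$ occur. In view of the MDS conjecture, the even $n\leq q+1$ are regarded as the possible lengths.

Grassl and Gulliver \cite{GG} settled the problem for even $q$. For odd $q$, most results use generalized Reed--Solomon (GRS) codes and their extensions, through the criteria of Jin and Xing \cite{JX}, Yan \cite{Yan}, and Zhang and Feng \cite{ZF}. For square $q$, Fang, Liu and Luo \cite{FLL} obtained about $q/8$ lengths from disjoint unions of cosets of two multiplicative subgroups. Fang, Xia and Fu \cite{FXF} let two sets overlap and used their symmetric difference. Meng, Fang, Fu, Zhou and Gu \cite{MFFZG} extended this to several sets and reached the highest proportion known to us. For arbitrary odd $q$, Li and Zhou \cite{LZ} counted the evaluation sets of size $o(q^{1/4})$, and Sikora \cite{Sik} extended the count to sizes of order $\sqrt q$. Table 1 compares these results with ours. The percentages quoted from \cite{HFF,FXF,WLZ,MFFZG} are those reported for sample values of $q$.

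\begin{table}[ht]
\centering
\caption{Even lengths $n$ of MDS Euclidean self-dual codes over $\F_q$, $q$ odd}
\smallskip
\begin{tabular}{|c|c|c|}\hline
$q$ & Lengths, or proportion of the possible lengths & Reference\\ \hline
$q=r^2$ & all $n\leq r$ & \cite{JX}\\ \hline
$q=r^2$ & about $25\%$ & \cite{FLL}\\ \hline
$q=r^2$ & over $34\%$ & \cite{HFF}\\ \hline
$q=r^2$ & over $56\%$ & \cite{FXF}\\ \hline
$q=r^2$ & over $57\%$, together with earlier work & \cite{WLZ}\\ \hline
$q=r^2$ & over $85\%$ & \cite{MFFZG}\\ \hline
$q\equiv1\pmod4$ & all $n$ with $4^nn^2\leq q$ & \cite{JX}\\ \hline
any & all $n\leq(\frac12-o(1))\sqrt q$ with $(-1)^{n/2}$ a square & \cite{Sik}\\ \hline\hline
$q\equiv1\pmod4$ & all $n\leq q/25$ & Theorem \ref{short}\\ \hline
$q=r^2$ & all $n$ with $\sqrt3\,q^{3/4}\leq n\leq q+1-\sqrt3\,q^{3/4}$ & Theorem \ref{middle}\\ \hline
$q=r^2$, $r\geq1875$ & all $n\leq q+1-\sqrt3\,q^{3/4}$ & Theorem \ref{main}\\ \hline
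\end{tabular}
\end{table}

Our main result, Theorem \ref{main}, combines two arguments. For short lengths we use the character expansion of \cite{LZ,Sik}, but bound its terms from below only. This needs no character sum estimate, so it remains valid far beyond $\sqrt q$. For the other lengths we take symmetric differences of projective sublines from three pencils. Their intersections are governed by addition in a cyclic group, which lets us adjust the length in steps of two. Theorem \ref{gap} shows that some lengths near $q$ are out of reach of (extended) GRS codes.

Section 2 collects the lemmas. Section 3 proves the results on self-dual codes, Section 4 applies them to self-orthogonal codes, and Section 5 states what remains open.

\section{Preliminaries}

From now on $q\equiv1\pmod4$; this includes every odd square. Let $\eta$ be the quadratic character of $\F_q$, so that $\eta(-1)=1$. Let $\va=(a_1,\ldots,a_n)$ have distinct entries in $\F_q$, and let $\vv\in(\F_q^*)^n$. The GRS code and the extended GRS code
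\begin{align*}
\GRS_k(\va,\vv)&=\{(v_1f(a_1),\ldots,v_nf(a_n)) : f\in\F_q[x],\ \deg f<k\},\\
\GRS_k(\va,\vv,\infty)&=\{(v_1f(a_1),\ldots,v_nf(a_n),f_{k-1}) : f\in\F_q[x],\ \deg f<k\}
\end{align*}
are MDS codes of dimension $k$ for $1\leq k\leq n$. Here $f_s$ denotes the coefficient of $x^s$ in $f$. Put $L_{\va}(a_i)=\prod_{j\neq i}(a_i-a_j)$.

\begin{lemma}[\cite{JX,Yan,ZF}]\label{crit}
(i) For even $n$, some code $\GRS_{n/2}(\va,\vv)$ is self-dual if and only if $\eta(L_{\va}(a_i))$ does not depend on $i$.

(ii) For odd $n$, some code $\GRS_{(n+1)/2}(\va,\vv,\infty)$ is self-dual if and only if $\eta(-L_{\va}(a_i))=1$ for all $i$.
\end{lemma}

We treat both cases together on the projective line $\Omega=\F_q\cup\{\infty\}$. Put $[x,y]=\eta(x-y)$ for distinct $x,y\in\F_q$, and $[x,y]=1$ if $x=y$ or $\infty\in\{x,y\}$. This symbol is symmetric. For $S\subseteq\Omega$ and $x\in\Omega$, define
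\[
\chi_S(x)=\prod_{y\in S}[x,y].
\]
With $\triangle$ denoting symmetric difference, we have
\begin{equation}\label{mult}
\chi_{S\triangle S'}=\chi_S\,\chi_{S'},\qquad \chi_S(\infty)=1,\qquad \chi_\Omega=1 .
\end{equation}
The last identity holds because the product of the elements of $\F_q^*$ is $-1$. Call $S$ \emph{good} if $|S|$ is even and $\chi_S$ is constant on $S$. By Lemma \ref{crit}, \emph{a self-dual GRS or extended GRS code of length $n\geq 2$ exists if and only if $\Omega$ has a good subset of size $n$.}

For $b\in\F_q$, let $\phi_b$ be the permutation $x\mapsto1/(b-x)$ of $\Omega$, with $\phi_b(b)=\infty$ and $\phi_b(\infty)=0$. The next lemma is a form of the projective invariance used in \cite{FZXF,Sik}.

\begin{lemma}\label{inv}
If $|S|$ is even, then $\chi_{\phi_b(S)}(\phi_b(x))=\chi_S(b)\chi_S(x)$ for all $x\in\Omega$. In particular, $\phi_b$ maps good sets to good sets.
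\end{lemma}
\begin{proof}
We have $[\phi_b(x),\phi_b(y)]=[x,y][x,b][y,b]$ for all $x,y\in\Omega$. For distinct $x,y\notin\{b,\infty\}$ this follows from $\phi_b(x)-\phi_b(y)=\frac{x-y}{(b-x)(b-y)}$, and the other cases follow from the definition of the symbol. Now multiply over $y\in S$.
\end{proof}

For $q=r^2$, put $\kappa=(-1)^{(r+1)/2}$. Let $\Q$ be the family of all $S\subseteq\Omega$ of even size such that $\kappa^{1_S(x)}\chi_S(x)$ is constant on $\Omega$, where $1_S$ is the indicator function of $S$. This family is a version of the extended binary generalized quadratic residue code of van Lint and MacWilliams \cite{LM}. We need only the following properties.

\begin{lemma}\label{family}
Let $q=r^2$. Every member of $\Q$ is good. The family $\Q$ is closed under symmetric differences, complements in $\Omega$, and the maps $\phi_b$. It contains $\theta\F_r\cup\{\infty\}$ for every square $\theta\in\F_q^*$.
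\end{lemma}
\begin{proof}
The first claim is immediate, and the closure properties follow from (\ref{mult}) and Lemma \ref{inv}. Multiplication by $\theta$ preserves $[x,y]$, so it remains to consider $S=\F_r\cup\{\infty\}$. All elements of $\F_r^*$ are squares in $\F_q$, so $\chi_S=1$ on $S$. For $x\notin S$, the element $y=x^r-x$ satisfies $y^{r-1}=-1$. Hence $\chi_S(x)=\eta(y)=y^{(r-1)(r+1)/2}=\kappa$.
\end{proof}

The next lemma says that a Krawtchouk polynomial of even degree is never very negative.

\begin{lemma}\label{kraw}
Let $j$ be even with $2\leq j\leq M/2$. Let $e_i$ be the $i$-th elementary symmetric function of $x_1,\ldots,x_M\in\{1,-1\}$. Then
\[
e_j\geq-\left(\frac{3j}{M}\right)^{j/2}\binom Mj .
\]
\end{lemma}
\begin{proof}
Put $s=e_1$ and $\beta_i=i(M-i+1)$. Since every $x_l^2$ equals $1$, we have $se_i=(i+1)e_{i+1}+(M-i+1)e_{i-1}$. Thus $i!\,e_i=P_i(s)$, where
\[
P_0=1,\qquad P_1=X,\qquad P_{i+1}=XP_i-\beta_iP_{i-1}.
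\]
The polynomial $P_j$ is even. It is the characteristic polynomial of the real symmetric tridiagonal matrix $J$ with zero diagonal and off-diagonal entries $\sqrt{\beta_1},\ldots,\sqrt{\beta_{j-1}}$. Therefore $P_j=\prod_{l=1}^{j/2}(X^2-\rho_l)$ with all $\rho_l\geq0$.

Put $\beta=\beta_{j-1}$. For $1\leq i\leq j-1$ we have $\frac{i}{j-1}\beta\leq\beta_i\leq\beta$. The row sums of $J$ are at most $2\sqrt\beta$, so $\rho_l\leq4\beta$. Also $\sum_l\rho_l=\frac12\operatorname{tr}J^2=\sum_{i=1}^{j-1}\beta_i$, so the mean $\bar\rho$ of the $\rho_l$ satisfies $\beta\leq\bar\rho\leq2\beta$.

If $s^2\geq4\beta$, then $P_j(s)\geq0$ and we are done. Suppose that $s^2<4\beta$. The convex function $y\mapsto\frac2j\sum_l|y-\rho_l|$ takes the values $\bar\rho$ at $0$ and $4\beta-\bar\rho$ at $4\beta$. Hence it is at most $3\beta$ at $s^2$. The inequality of arithmetic and geometric means, together with $\beta\leq\beta_j$, gives
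\[
j!\,|e_j|\leq(3\beta)^{j/2}\leq\bigl(3j(M-j+1)\bigr)^{j/2}.
\]
Pairing the factors of $M(M-1)\cdots(M-j+1)$ from both ends gives $j!\binom Mj\geq(M(M-j+1))^{j/2}$. The lemma follows on dividing.
\end{proof}

The last lemma will be used to adjust the size of an evaluation set. Intervals below are intervals of integers.

\begin{lemma}\label{sums}
Let $a,z,c$ be positive integers, and put $\ell_i=\lceil i^2/2\rceil$ and $u_i=2ai-\ell_i$. Consider the list
\begin{equation}\label{list}
1,1,3,3,\ldots,2a-1,2a-1,\underbrace{0,\ldots,0}_{z}.
\end{equation}
An integer $\sigma$ is a sum of exactly $c$ entries of this list in each of the following cases:

(i) $c\leq2a$ and $\ell_c-1\leq\sigma\leq u_{c-1}+1$;

(ii) $c\leq z$ and $0\leq\sigma\leq u_{\min(c,2a)-1}+1$.
\end{lemma}
\begin{proof}
For $0\leq i\leq2a$, the first $i$ nonzero entries have sum $\ell_i$ and the last $i$ have sum $u_i$. In particular, both sequences increase strictly in this range. We can pass from the first choice to the last by moving one chosen position one place at a time, and each move adds $0$ or $2$ to the sum. So every $\sigma\equiv i\pmod2$ in $[\ell_i,u_i]$ is a sum of $i$ nonzero entries.

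Consequently, for $1\leq i\leq 2a$, every integer in $I_i=[\ell_i-1,u_{i-1}+1]$ is a sum of $i$ or $i-1$ nonzero entries. Adding a zero if necessary proves (i). For $1\leq i\leq2a-1$ we have
\[
\ell_{i+1}+\ell_{i-1}\leq i^2+2\leq2a(i-1)+3,
\]
so the left end of $I_{i+1}$ exceeds the right end of $I_i$ by at most one. Since $I_1$ starts at $0$, the $I_i$ with $i\leq\min(c,2a)$ cover the range in (ii). As $c\leq z$, there are enough zeros to complete each choice to $c$ entries.
\end{proof}

\section{MDS Euclidean Self-dual Codes}

We begin with the short lengths, for which $q$ need not be a square.

\begin{theorem}\label{short}
Let $q\equiv1\pmod4$ be a prime power, and let $n$ be even with $2\leq n\leq q/25$. Then $\F_q$ has at least $3\cdot2^{-n}\binom qn$ good subsets of size $n$. In particular, an MDS Euclidean self-dual code of length $n$ exists over $\F_q$.
\end{theorem}
\begin{proof}
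For an $n$-subset $S$ of $\F_q$, the quantity
\[
2^{-n}\Bigl(\prod_{x\in S}(1+\chi_S(x))+\prod_{x\in S}(1-\chi_S(x))\Bigr)
=2^{1-n}\sum_{\substack{U\subseteq S\\ |U|\text{ even}}}\ \prod_{x\in U}\chi_S(x)
\]
is $1$ if $S$ is good and $0$ otherwise. Since $[x,y]$ is symmetric, the pairs inside $U$ cancel, and
\[
\prod_{x\in U}\chi_S(x)=\prod_{x\in U,\ y\in S\setminus U}[x,y].
\]
Let $E(k,j)$ be the average of $\prod_{x\in U,\,y\in V}[x,y]$ over all disjoint $U,V\subseteq\F_q$ with $|U|=k$ and $|V|=j$. Summing over $S$ shows that the number of good $n$-subsets of $\F_q$ is
\begin{equation}\label{count}
N=2^{1-n}\binom qn\sum_{k\text{ even}}\binom nkE(k,n-k).
\end{equation}
We have $E(k,j)=E(j,k)$ and $E(0,n)=E(n,0)=1$.

Let $k+j=n$ with $k,j$ even and $2\leq k\leq j$. Fix $U$ of size $k$. The sum over $V$ is the $j$-th elementary symmetric function of the signs $\chi_U(y)$, $y\in\F_q\setminus U$. There are $M=q-k\geq24n$ such signs. With $t=j/n\in[\frac12,1]$, Lemma \ref{kraw} gives
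\[
E(k,j)\geq-(t/8)^{tn/2}\geq-2^{-n},
\]
because $(t/8)^t$ decreases on $[\frac12,1]$ and equals $\frac14$ at $t=\frac12$. Since $\sum_{k\text{ even}}\binom nk=2^{n-1}$, the sum in (\ref{count}) is at least $2-\frac12$. Thus $N\geq3\cdot2^{-n}\binom qn$.
\end{proof}

\begin{remark}
The expansion (\ref{count}) and its expression by symmetric functions come from \cite{LZ,Sik}, and averaging over the larger of the two sets is an idea of \cite{Sik}. Those papers bound $|E(k,j)|$ by Weil's theorem, which gives no information once $n$ is much larger than $\sqrt q$. The new point here is that a lower bound suffices and holds for arbitrary signs. In fact, the proof shows that for even $n$, every graph on at least $25n$ vertices has an induced subgraph on exactly $n$ vertices whose degrees all have the same parity.
\end{remark}

The next result is proved by an explicit construction.

\begin{theorem}\label{middle}
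Let $r$ be an odd prime power and $q=r^2$. An MDS Euclidean self-dual code of length $n$ exists over $\F_q$ for every even $n$ with
\[
\sqrt3\,q^{3/4}\leq n\leq q+1-\sqrt3\,q^{3/4}.
\]
\end{theorem}
\begin{proof}
Put $H=(r-1)/2$, so that $(q+1)/2=2H^2+2H+1$. Call an integer $\nu$ \emph{attained} if $\Q$ has a member of size $2\nu$. By Lemma \ref{family}, members of $\Q$ are good and $\Q$ is closed under complements. So it suffices to attain every integer $\nu$ with
\begin{equation}\label{target}
\tfrac{\sqrt3}{2}\,r^{3/2}\leq\nu\leq H^2+H .
\end{equation}

{\bf Step 1: three pencils.} Let $g$ generate $\F_q^*$, and let $G=\mathbb Z/(H+1)\mathbb Z$. Since $\F_r^*=\langle g^{2(H+1)}\rangle$, the cosets $g^{2i}\F_r^*$, $i\in G$, are well defined and distinct. The map $\tau=\phi_1$, given by $\tau(x)=1/(1-x)$, has order $3$. It preserves $\F_r\cup\{\infty\}$, maps $0\mapsto1\mapsto\infty\mapsto0$, and satisfies
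\begin{equation}\label{triple}
x\cdot\tau(x)\cdot\tau^2(x)=-1\qquad(x\neq0,1,\infty).
\end{equation}
For $i\in G\setminus\{0\}$, put
\[
X_i=g^{2i}\F_r^*,\qquad Y_i=\tau^{-1}(X_i)=1-g^{-2i}\F_r^*,\qquad Z_i=\tau^{-2}(X_i).
\]
These are subsets of $\F_q\setminus\F_r$ of size $2H$. Sets with the same letter and different indices are disjoint. By Lemma \ref{family}, the completed sets
\[
X_i\cup\{0,\infty\},\qquad Y_i\cup\{\infty,1\},\qquad Z_i\cup\{1,0\}
\]
belong to $\Q$.

View $\F_q$ as an affine plane over $\F_r$. Then $X_i\cup\{0\}$ is a line through $0$ and $Y_k\cup\{1\}$ is a line through $1$. Neither is the line $\F_r$, and they are parallel exactly when $i+k=0$. Hence $|X_i\cap Y_k|$ is $0$ if $i+k=0$ and $1$ otherwise. Applying $\tau^{-1}$ and $\tau^{-2}$ gives the same rule for $Y_i\cap Z_k$ and $Z_i\cap X_k$. By (\ref{triple}), $|X_i\cap Y_k\cap Z_l|$ is $1$ if $i+k+l=0$ and $0$ otherwise.

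Choose $a\geq1$ such that $z=H-2a\geq1$, and put $X=\bigcup_{i=1}^aX_i$ and $Y=\bigcup_{i=1}^aY_{-i}$. Then $|X\cap Y|=a^2-a$, so
\[
|X\triangle Y|=2\nu_a,\qquad\text{where }\nu_a=2aH-a^2+a.
\]
The residues $\pm1,\ldots,\pm a$ are distinct in $G$. For $l\in G\setminus\{0\}$ there are two cases.
\begin{itemize}
\item If $l=\pm i$ with $1\leq i\leq a$, then $|Z_l\cap X|+|Z_l\cap Y|=2a-1$ and $|Z_l\cap X\cap Y|=a-i$. Put $w(l)=2(a-i)+1$.
\item Otherwise $|Z_l\cap X|+|Z_l\cap Y|=2a$ and $Z_l\cap X\cap Y=\emptyset$. Put $w(l)=0$.
\end{itemize}
In both cases $|Z_l\cap(X\triangle Y)|=2a-w(l)$. The $H$ numbers $w(l)$ form the list (\ref{list}).

Take a set $D\subseteq G\setminus\{0\}$ of size $c$. Let $S\in\Q$ be the symmetric difference of the completions of $X_i$ and $Y_{-i}$ for $1\leq i\leq a$ and of $Z_l$ for $l\in D$. Each $Z_l$ increases the size of $X\triangle Y$ by $2H-2(2a-w(l))=2z+2w(l)$. The point $\infty$ is not in $S$, and each of $0,1$ is in $S$ exactly when $a+c$ is odd. Hence, whenever $\sigma$ is a sum of exactly $c$ entries of (\ref{list}), we attain
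\begin{equation}\label{size}
\nu=\nu_a+cz+\sigma+\delta,\qquad\text{where }\delta\in\{0,1\},\quad\delta\equiv a+c\pmod2 .
\end{equation}

{\bf Step 2: if $H\geq9$, every $\nu$ with $\frac34H^2+4\leq\nu\leq H^2+H$ is attained.} Take $a=\lfloor(H-1)/2\rfloor$, so that $a\geq4$ and $z\in\{1,2\}$. By (\ref{size}) and Lemma \ref{sums}(i), we attain the intervals
\[
J_c=\nu_a+cz+\delta+[\ell_c-1,\ u_{c-1}+1],\qquad2\leq c\leq2a-1 .
\]
For $2\leq c\leq2a-2$, the left end of $J_{c+1}$ exceeds the right end of $J_c$ by at most
\[
z-1+\ell_{c+1}+\ell_{c-1}-2a(c-1)\leq c^2+3-2a(c-1)\leq1 .
\]
The last inequality holds because the middle expression is convex in $c$ and equals $7-2a$ at both $c=2$ and $c=2a-2$. So the intervals leave no gap. Substituting $H=2a+z$, the left end of $J_2$ is at most $\nu_a+2z+2\leq\frac34H^2+4$. Since $u_{2a-2}=2a^2-2$, the right end of $J_{2a-1}$ is at least
\[
\nu_a+(2a-1)z+2a^2-1=H^2+H+a^2-a-(z+1)^2>H^2+H .
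\]

{\bf Step 3: if $H\geq12$, the rest of (\ref{target}) is attained.} Now let $a$ be the least positive integer with
\begin{equation}\label{choice}
H\leq2a^2+1-\ell_{a-1}.
\end{equation}
Then $a\geq3$, and minimality gives
\begin{equation}\label{minimal}
H\geq2(a-1)^2+2-\ell_{a-2}\geq\tfrac12(3a^2-4a+3).
\end{equation}
It follows that $H\geq4a$, by (\ref{minimal}) if $a\geq4$ and by $H\geq12$ if $a=3$. Thus $z\geq2a$.

Inequality (\ref{choice}) says that $z\leq u_{a-1}+1$. So for $a\leq c\leq z$, Lemma \ref{sums}(ii) allows every $\sigma\in[0,z]$. Whatever the value of $\delta$, we then attain $\nu_a+[cz+1,(c+1)z]$. For $c=a$ we have $\delta=0$, so $\nu_a+az$ is attained too. For $c=z$ the lemma allows every $\sigma\in[0,2a^2]$, since $u_{2a-1}=2a^2-1$. Altogether we attain
\[
[\nu_a+az,\ \nu_a+z^2+2a^2].
\]
The right end equals $\frac34H^2+(\frac H2-2a)^2+a^2+a$, so this interval reaches the range of Step 2.

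Twice the left end equals $3ar-6a^2-a$. Put $y=\sqrt{r/3}$. We must show that $3ar-6a^2-a\leq3yr=\sqrt3\,r^{3/2}$. This is clear if $a\leq y$. Suppose that $a>y$. By (\ref{minimal}), $r\geq3a^2-4a+4>3(a-\frac23)^2$, so $a-y<\frac23$. Then $3r(a-y)<2r=6y^2<6a^2$, as required. This proves the theorem for $r\geq25$.

{\bf Step 4: small fields.} For $r\leq11$ the range (\ref{target}) is empty. For $r=19$ and $r=23$ it is $[72,90]$ and $[96,132]$, and Step 2 applies. For $r=17$ it is $[61,72]$; here (\ref{size}) with $a=3$ and $c=4,5,6$ gives $[58,65]$, $[64,69]$ and $[67,73]$. For $r=13$ it is $\{41,42\}$, given by $a=2$, $\sigma=8$ and $c=5,6$.
\end{proof}

Together, the two theorems give the main result.

\begin{theorem}\label{main}
Let $r\geq1875$ be an odd prime power and $q=r^2$. An MDS Euclidean self-dual code of length $n$ exists over $\F_q$ for every even $n$ with
\[
2\leq n\leq q+1-\sqrt3\,q^{3/4}.
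\]
\end{theorem}
\begin{proof}
The condition $r\geq1875$ is equivalent to $\sqrt3\,q^{3/4}\leq q/25$. So every such $n$ is covered by Theorem \ref{short} or Theorem \ref{middle}.
\end{proof}

\begin{remark}
Theorem \ref{main} gives $\frac q2-O(q^{3/4})$ lengths, against about $\frac q8$ in \cite[Theorem 1]{FLL}. With the length $q+1$, which comes from the good set $\Omega$, they form a proportion at least $1-\sqrt3\,q^{-1/4}$ of the possible lengths.
\end{remark}

\begin{example}
The method is also useful below the threshold of Theorem \ref{main}. Let $q=151^2$, so that $H=75$ and there are $11401$ possible lengths. Theorem \ref{short} gives the $456$ values $n/2\in[1,456]$. Step 3 uses $a=7$, so Steps 2 and 3 with complements give the $8532$ values $n/2\in[1435,9966]$. Next apply (\ref{size}) and Lemma \ref{sums}(ii) to the pairs $(a,c)$ with $|a-c|\leq1$ and $8\leq2a+c\leq20$. This gives the intervals
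\begin{gather*}
[583,589],\ [651,662],\ [721,735],\ [790,805],\ [856,876],\ [924,949],\ [991,1017],\\
[1055,1088],\ [1121,1159],\ [1186,1227],\ [1248,1296],\ [1312,1367],\ [1375,1433].
\end{gather*}
They contain $403$ values, and complements give another $403$. The total is $9794$ lengths, or $85.9\%$. For this field, \cite{FLL} gives $2850$ lengths and \cite{MFFZG} reports $85.1\%$.
\end{example}

It is natural to ask whether the term $\sqrt3\,q^{3/4}$ can be removed. For (extended) GRS codes, Weil's bound excludes the lengths strictly between $q-r$ and $q+1$, and one might hope that all even $n\leq q-r$ occur. The next theorem shows that this fails for all large $r$. Its proof uses lacunary polynomials in the manner of R\'edei \cite{Red} and does not rely on Weil's bound.

\begin{theorem}\label{gap}
Let $r$ be a power of an odd prime $p$, and let $q=r^2$. Suppose that
\[
n>q+1-\frac{3p-1}{2p}\,r .
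\]
Then a Euclidean self-dual GRS or extended GRS code of length $n$ exists over $\F_q$ if and only if $n=q-r$ or $n=q+1$.
\end{theorem}
\begin{proof}
The sets $\F_q\setminus\F_r$ and $\Omega$ belong to $\Q$, so both lengths occur. Conversely, let $S$ be a good set of size $n<q+1$. By Lemma \ref{inv} we may assume that $\infty\in S$. Put
\[
T=\Omega\setminus S,\qquad m=|T|=2d,\qquad h=\frac{r+1}2,\qquad i_0=\frac{p-1}2\cdot\frac rp .
\]
The hypothesis says that $m<r+i_0$, and we must show that $m=r+1$. Note that $i_0\leq h-1$ and $d\leq r-1$.

Let $f(x)=\prod_{b\in T}(x-b)$. Since $\chi_S=1$ on $S$, (\ref{mult}) gives $\eta(f(x))=\chi_T(x)=1$ for $x\in\F_q\setminus T$. Therefore $F=f^h$ satisfies $F(x)^r=F(x)$ for every $x\in\F_q$.

{\bf Step 1: the expansion of $f$ at a root.} Fix $b\in T$. As $\deg F=d+rd\leq q-1$, we can write
\[
F(b+t)=\sum_{0\leq i,k\leq r-1}c_{ik}\,t^{i+rk},\qquad c_{ik}=0\text{ for }k>d .
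\]
For $t\in\F_q$, the $r$-th power of this expression is $\sum c_{ik}^r\,t^{k+ri}$. Two polynomials of degree less than $q$ that agree on $\F_q$ are equal, so $c_{ki}=c_{ik}^r$. In particular $c_{i0}=0$ for $i>d$. Thus the remainder of $F(b+t)$ modulo $t^r$ has degree at most $d$.

Write $f(b+t)=t\,\psi(t)$, where $\psi(0)\neq0$. Then $F(b+t)=t^h\psi(t)^h$ with $h<r$, so $d\geq h$. Hence $e=m-r-1$ is even and nonnegative. Since $r-h=h-1$, we also get $\psi^h\equiv R\pmod{t^{h-1}}$ for a polynomial $R$ of degree at most $d-h=e/2$. Square this congruence and use $\psi^{r+1}\equiv\psi(0)^r\psi\pmod{t^r}$. In the variable $x=b+t$, the result is
\begin{equation}\label{local}
f(x)\equiv\lambda_b\,(x-b)R_b(x)^2\pmod{(x-b)^h},\qquad\lambda_b\in\F_q^*,\quad\deg R_b\leq e/2 .
\end{equation}

{\bf Step 2: $f$ is lacunary.} From $m<r+i_0$ we get $e+2\leq i_0$. Let $e+2\leq i\leq i_0$. The value at $b$ of the Hasse derivative $\sum_s\binom sif_sx^{s-i}$ is the coefficient of $t^i$ in $f(b+t)$, and this is zero by (\ref{local}). So this derivative has $m$ roots and degree less than $m$, and it vanishes identically.

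Taking $i=s$ gives $f_s=0$ for $e+2\leq s\leq i_0$. For $i_0\leq s<r$, Lucas' theorem gives
\[
\binom s{i_0}\equiv\binom{\lfloor sp/r\rfloor}{(p-1)/2}\not\equiv0\pmod p,
\]
so $f_s=0$ for these $s$ as well. Hence
\[
f=x^rA+B,\qquad\deg A=e+1,\quad\deg B\leq e+1 .
\]
For $b\in T$, put $K_b=b^rA+B=f-(x-b)^rA$. Since $e+1<h$, comparing degrees in (\ref{local}) yields the equality
\begin{equation}\label{pencil}
K_b=\lambda_b\,(x-b)R_b^2 .
\end{equation}

{\bf Step 3: $e=0$.} Suppose that $A$ and $B$ have a common root $x_0$ in an algebraic closure. By (\ref{pencil}), $(x-x_0)^2$ divides $K_b$ for each $b\in T\setminus\{x_0\}$. Using two such $b$, we find that it divides $A$ and $B$, and hence $f$. This is impossible because $f$ is squarefree. So $A$ and $B$ are coprime. It follows that the $K_b$, and hence the $R_b$, are pairwise coprime.

Consider
\[
W=A'B-AB'=A'K_b-AK_b'=A'f-Af' .
\]
Its coefficient of $x^{2e+1}$ cancels, so $\deg W\leq2e$. If $W=0$, then $f$ divides $Af'$ and hence $A$, contrary to $\deg A<m$. So $W\neq0$. By (\ref{pencil}), every $R_b$ divides $W$. For all but at most one $b\in T$ we have $\deg K_b=e+1$, and then $\deg R_b=e/2$. Therefore $(m-1)e/2\leq2e$. If $e>0$, this gives $m\leq5$, whereas $m\geq r+3\geq6$. Thus $e=0$ and $n=q-r$.
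\end{proof}

\begin{remark}\label{open}
Let $\Delta(q)$ be the number of even $n\in[2,q+1]$ that are not the length of a self-dual GRS or extended GRS code. For $q=r^2$ with $r\geq1875$, the constructions behind Theorem \ref{main}, together with Theorem \ref{gap}, give
\[
\tfrac23\,q^{1/2}-2\leq\Delta(q)\leq\tfrac{\sqrt3}2\,q^{3/4}.
\]
We have not determined the order of $\Delta(q)$. Two distinct sublines share at most two points, so a symmetric difference of $j$ distinct sublines has size between $j(r+1)-2j(j-1)$ and $j(r+1)$. For $j\leq\frac12\sqrt r$ these ranges are separated by gaps of order $r$. This suggests, but does not prove, that $\frac34$ is the true exponent.
\end{remark}

\section{MDS Euclidean Self-orthogonal Codes}

The codes of Section 3 yield self-orthogonal codes of every feasible dimension and of both parities of length. A self-orthogonal code of odd length $n$ and dimension $\frac{n-1}2$ is called almost self-dual.

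\begin{theorem}\label{so}
Let $n\geq2$, and let $N$ be the even one of $n$ and $n+1$. Suppose that $q$ and the length $N$ satisfy the hypotheses of Theorem \ref{short} or of Theorem \ref{middle}. Then an $[n,k]$ MDS Euclidean self-orthogonal code exists over $\F_q$ for every $k$ with $1\leq k\leq\lfloor n/2\rfloor$. In particular, this holds for all $n$ with $2\leq n\leq q-\sqrt3\,q^{3/4}$ when $q=r^2$ is odd and $r\geq1875$.
\end{theorem}
\begin{proof}
The proofs of those theorems give a good set of size $N\leq q$. By Lemma \ref{inv} we may assume that it avoids $\infty$. So there is a self-dual code $C=\GRS_{N/2}(\va,\vv)$ of length $N$.

If $n=N$, take the subcode $\GRS_k(\va,\vv)$. If $n=N-1$, then $k\leq\frac N2-1$. The polynomials $(x-a_N)f(x)$ with $\deg f<k$ then define a subcode of $C$ whose last coordinate is zero. Deleting that coordinate preserves self-orthogonality. The result is the $k$-dimensional GRS code with points $a_1,\ldots,a_n$ and multipliers $v_i(a_i-a_N)$, so it is MDS.
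\end{proof}

\begin{remark}
For large square $q$, Theorem \ref{so} gives $\frac q2-O(q^{3/4})$ even lengths with dimension $\frac n2-1$, and $\frac q2-O(q^{3/4})$ lengths of almost self-dual codes. The corresponding numbers in \cite[Theorems 2 and 3]{FLL} are about $\frac q4$ and $\frac q8$.
\end{remark}

\section{Conclusion}

Over a large field of odd square order, MDS Euclidean self-dual codes exist for all even lengths up to $q+1-\sqrt3\,q^{3/4}$, so the limiting proportion of lengths is $100\%$. Over every field with $q\equiv1\pmod4$, they exist for all even lengths up to $q/25$.

Three questions remain. The first is the order of $\Delta(q)$ in Remark \ref{open}. The second is whether other MDS codes can supply the lengths excluded by Theorem \ref{gap}; this happens for $q=9$ and $n=8$ \cite{Sik}. The third is the analogue of Theorem \ref{short} for $q\equiv3\pmod4$ and $4\mid n$. In that case the terms of (\ref{count}) carry the signs $(-1)^{k/2}$, and a one-sided bound is no longer enough.

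\begin{thebibliography}{99}
\bibitem{FXF} W. Fang, S.-T. Xia and F.-W. Fu, Construction of MDS Euclidean self-dual codes via two subsets, \emph{IEEE Trans. Inf. Theory} 67 (2021); arXiv:2006.00457.
\bibitem{FZXF} W. Fang, J. Zhang, S.-T. Xia and F.-W. Fu, New constructions of self-dual generalized Reed--Solomon codes, \emph{Cryptogr. Commun.} 14 (2022).
\bibitem{FLL} X. Fang, M. Liu and J. Luo, New MDS Euclidean self-orthogonal codes, \emph{IEEE Trans. Inf. Theory} 67 (2021). Theorem numbers refer to the arXiv version of 2019.
\bibitem{GG} M. Grassl and T. A. Gulliver, On self-dual MDS codes, \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.
\bibitem{HFF} Z. Huang, W. Fang and F.-W. Fu, New constructions of MDS self-dual and self-orthogonal codes via GRS codes, preprint, 2021.
\bibitem{JX} L. Jin and C. Xing, New MDS self-dual codes from generalized Reed--Solomon codes, \emph{IEEE Trans. Inf. Theory} 63 (2017); arXiv:1601.04467.
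\bibitem{LZ} Q. Li and Y. Zhou, On induced subgraphs with degree parity conditions in Paley graphs and Paley tournaments, arXiv:2512.19312.
\bibitem{LM} J. H. van Lint and F. J. MacWilliams, Generalized quadratic residue codes, \emph{IEEE Trans. Inf. Theory} 24 (1978).
\bibitem{MFFZG} W. Meng, W. Fang, F.-W. Fu, H. Zhou and Z. Gu, Construction of MDS Euclidean self-dual codes via multiple subsets, arXiv:2504.01717.
\bibitem{Red} L. R\'edei, \emph{Lacunary Polynomials over Finite Fields}, North-Holland, 1973.
\bibitem{Sik} W. Sikora, Equidistribution of quadratic characters at the roots of a polynomial, and self-dual generalized Reed--Solomon codes, arXiv:2612.50432.
\bibitem{WLZ} R. Wan, Y. Li and S. Zhu, New MDS self-dual codes over finite field $\F_{r^2}$, \emph{IEEE Trans. Inf. Theory} 69 (2023); arXiv:2207.11744.
\bibitem{Yan} H. Yan, A note on the constructions of MDS self-dual codes, \emph{Cryptogr. Commun.} 11 (2019).
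\bibitem{ZF} A. Zhang and K. Feng, A unified approach to construct MDS self-dual codes via Reed--Solomon codes, \emph{IEEE Trans. Inf. Theory} 66 (2020); arXiv:1905.06513.
\end{thebibliography}

\end{document}
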